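\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbRP}{\mathbb{RP}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\cqfd}{\hspace*{\fill}\rule{3mm}{3mm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\begin{document}

\title{Sharp rigidity estimate for the multi-dimensional Schwarzian derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The projective Schwarzian derivative of a local diffeomorphism in dimension
$n\geq2$ vanishes only for projective maps. We prove that its $L^p$-norm bounds
linearly the $W^{2,p}$-distance to a projective map, outside a small set which is
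empty for $p>n$. This holds exactly for $1<p<\infty$. Neither injectivity nor any
bound on the derivatives is assumed, and for $p<n$ the bound on the exceptional
set is optimal. It follows that the $L^p$-norm of a flat projective connection on
a closed manifold controls its holonomy, for every $p>1$.
\end{abstract}

\section{Introduction}

{\bf 1.1 The Schwarzian derivative and its kernel.}
Let $f$ be a local diffeomorphism from a domain of $\bbR^n$ to $\bbRP^n$,
$n\geq2$. In an affine chart of the target, put $J=|\det Df|$ and
\begin{equation}
\ell(f)^k_{ij}=(Df^{-1})^k_a\,\partial_i\partial_jf^a
-\frac{1}{n+1}\left(\delta^k_i\,\partial_j\log J+\delta^k_j\,\partial_i\log J\right),
\label{ell}
\end{equation}
with summation over repeated indices. This tensor is the difference between the
pull-back of the standard projective connection and the standard connection of
the source. It is a 1-cocycle, it does not change when $f$ is replaced by
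$A\circ f$ with $A\in\PGL(n+1,\bbR)$, and it vanishes if and only if $f$ is
projective, see \cite{mm,ot}. It is also the principal symbol of the
operator-valued Schwarzian derivative of Bouarroudj and Ovsienko \cite{bo}.

\medskip
\noindent
{\bf 1.2 Relation to linear differential equations.}
In dimension one, a map is recovered from its classical Schwarzian derivative by
solving a Sturm--Liouville equation. A map whose Schwarzian derivative is small
in the mean is therefore close to a linear-fractional one. We ask whether the
same is true of (\ref{ell}).

The direct analogue of the Sturm--Liouville equation is a second order system
whose potential has the form $\partial\ell+\ell\cdot\ell$, as does the zero order
term of the operator in \cite{bo}. For $p<2$, the $L^p$-norm of $\ell$ gives no
integral bound on the quadratic term. There is a second difficulty for all $p<n$.
By scaling, an arbitrary diffeomorphism can be inserted in a small ball at almost
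no cost in $\|\ell\|_{L^p}$, so that no uniform bound on $Df$ is possible.

\medskip
\noindent
{\bf 1.3 Earlier rigidity estimates.}
For the Euclidean group, estimates of this kind go back to John \cite{john}, and
the sharp one is due to Friesecke, James and M\"uller \cite{fjm}. The M\"obius
group is treated in \cite{res,fz}. These results concern first order conditions
on a map, whereas the projective group imposes no condition on $Df$. For Pfaff
systems with coefficients in $L^p$, $p>n$, see \cite{mar}. We know of no estimate
for (\ref{ell}) in the range $p<n$.

Three known ideas enter our proof: the projective invariance of the Killing
equation (see \cite{eas}); the use of a random simplex whose edges avoid a small
set, as in the Korn--Poincar\'e inequality of Chambolle, Conti and Francfort
\cite{ccf}; and Lipschitz truncation \cite{af}.

\medskip
\noindent
{\bf 1.4 The results of this paper.}
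In Section 2 we replace the Sturm--Liouville equation by a first order system of
Killing type, whose only coefficient is $\ell(f)$. In Section 3 we prove a Korn
inequality for such systems with an $L^p$ coefficient, $p>1$. The main point is an
induction on scales, which supplies the missing bound on the solution along most
segments. The rigidity estimate is Theorem \ref{main}. Its application to flat
projective structures is Theorem \ref{hol}.

Two questions are left open. We do not treat curved projective connections. At
$p=1$ the estimate on second derivatives is false, and we do not know whether the
estimate on first derivatives survives.

\section{The Schwarzian derivative and the Killing equation}

Throughout, $n\geq2$ and $Q_0=[0,1]^n$. A \emph{cube} is a closed cube contained
in $Q_0$ with edges parallel to the axes, and $r(Q)$ is its side length. We identify
$x\in\bbR^n$ with $[1:x]\in\bbRP^n$. Until Section 5, the constants $C$ depend
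only on $n$ and $p$, unless otherwise stated.

\subsection{Killing fields}

For a vector field $z$, put $e(z)_{ij}=\frac12(\partial_iz_j+\partial_jz_i)$. The
kernel $\cK$ of $e$ consists of the fields $a+Sx$ with $S$ skew-symmetric, and has
dimension $n(n+1)/2$. Write $\|\kappa\|_Q=\sup_Q|\kappa|$.

We use Korn's inequality (see \cite{res}): for $1<q<\infty$,
\begin{equation}
\inf_{\kappa\in\cK}\|z-\kappa\|_{W^{1,q}(Q_0)}\leq C_q\|e(z)\|_{L^q(Q_0)}.
\label{korn}
\end{equation}
We also use the elementary fact that, for an affine field $\kappa$ and a set
$E\subset Q$ of positive measure,
\begin{equation}
\|\kappa\|_Q\leq C\,\frac{|Q|}{|E|}\,\sup_E|\kappa|.
\label{remez}
\end{equation}

\subsection{Pl\"ucker coordinates of the tangent lines}

Let $f:Q_0\to\bbRP^n$ be a smooth local diffeomorphism. Choose a lift
$F:Q_0\to\bbR^{n+1}$ with $|\det(F,\partial_1F,\ldots,\partial_nF)|=1$.

\medskip
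\noindent
{\bf Definition.}
The \emph{Pl\"ucker field} of $f$ is $Z=(Z_1,\ldots,Z_n)$, where
$Z_j=F\wedge\partial_jF\in\Lambda^2\bbR^{n+1}$.

\begin{lem}
\label{plucker}
(i) One has $e(Z)_{ij}=\ell(f)^k_{ij}Z_k$.

(ii) At each point, the bivectors $Z_j$ and $\partial_iZ_j-\partial_jZ_i$, $i<j$,
form a basis of $\Lambda^2\bbR^{n+1}$.

(iii) Where the $n\times n$ matrix $W=(Z^{0a}_j)$ is invertible, $f$ takes its
values in $\bbR^n$, and
\begin{equation}
f^a=\frac{1}{n-1}\,Z^{ab}_j(W^{-1})^j_b,
\qquad
Df=|\det W|^{-2/(n-1)}\,W.
\label{recover}
\end{equation}
\end{lem}

\noindent
\textit{Proof.}
In an affine chart, $F=\pm u\,(1,f)$ with $u=J^{-1/(n+1)}$. Modulo $F$, the vector
$\partial_i\partial_jF$ equals $\ell(f)^k_{ij}\partial_kF$, by (\ref{ell}). Since
$e(Z)_{ij}=F\wedge\partial_i\partial_jF$, this gives (i). Statement (ii) follows
from $\partial_iZ_j-\partial_jZ_i=2\,\partial_iF\wedge\partial_jF$.

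If $F^0=0$, then $W^a_j=-F^a\partial_jF^0$ has rank at most one. If $F^0\neq0$,
then $W=u^2Df$, $|\det W|=u^{n-1}$ and $Z^{ab}_j=f^aW^b_j-f^bW^a_j$. This proves
(iii).
\cqfd

\medskip
\noindent
{\bf Example.}
The Pl\"ucker field of the identity is $Z^0_j=(1,x)\wedge(0,e_j)$. The map
$\lambda\mapsto\lambda(Z^0)$ is an isomorphism from $(\Lambda^2\bbR^{n+1})^*$ onto
$\cK$.

\section{A Korn inequality with an $L^p$ coefficient}

Fix $1<p<\infty$ and a continuous function $b\geq0$ on $Q_0$. A \emph{solution} is
a $C^1$ vector field $z$ on $Q_0$ such that
\begin{equation}
|e(z)|\leq b\,|z|.
\label{ineq}
\end{equation}
To a cube $Q$ we attach two scale-invariant numbers,
$$
a(Q)=\frac{r(Q)}{|Q|}\int_Qb,
\qquad
N(Q)=r(Q)\left(\frac1{|Q|}\int_Qb^p\right)^{1/p}.
$$
Note that $a(Q)\leq N(Q)$. Put $\theta=2^{-n-2}$ and $\delta=1-1/p>0$.

\begin{pro}
\label{one}
There are $\e_0,C_0>0$, depending only on $n$ and $p$, with the following
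property. For each cube $Q$ there are a linear map $z\mapsto\kappa_Q$ from $C^1$
vector fields to $\cK$ and a set $G_Q\subset Q$ with $|G_Q|\geq(1-\theta)|Q|$,
both depending only on $b$ and $Q$. If $N(Q)\leq\e_0$, then every solution
satisfies
\begin{equation}
|z-\kappa_Q|\leq C_0\,a(Q)\,\|\kappa_Q\|_Q\quad\hbox{on }G_Q.
\label{oneest}
\end{equation}
\end{pro}

The proof occupies Sections \ref{bars}--\ref{induction}. The constant $C_0$ is
fixed first, and $\e_0$ last.

\subsection{A framework of good segments}
\label{bars}

Rescale so that $Q$ is a unit cube; this multiplies $b$ by $r(Q)$. We may assume
that $b$ is not identically zero on $Q$, since otherwise every solution is a Killing
field on $Q$ and we take for $\kappa_Q$ the $L^2(Q)$-projection.

Let $\Lambda\geq1$. Call $y\in Q$ \emph{regular} if every cube $Q'\subset Q$
containing $y$ satisfies
\begin{equation}
N(Q')\leq\Lambda\,N(Q)\,r(Q')^\delta .
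\label{regular}
\end{equation}
A cube violating (\ref{regular}) has
$r(Q')^{n-1}<\Lambda^{-p}\int_{Q'}b^p/\int_Qb^p$. By the Vitali lemma, the
irregular points are covered by balls whose radii satisfy
$\sum\rho_i^{n-1}\leq C\Lambda^{-p}$.

Call a segment \emph{good} if all its points are regular and the integral of $b$
along it is at most $\Lambda a(Q)$. Consider the segment joining two independent
uniform points of $Q$. It meets a given ball of radius $\rho$ with probability at
most $C\rho^{n-1}$, and the integral of $b$ along it has expectation at most
$Ca(Q)$. It is therefore good with probability at least $1-C/\Lambda$.

Fix small neighborhoods $U_0,\ldots,U_n\subset Q$ of the vertices of a
nondegenerate simplex. Choose $x_i\in U_i$ and $y\in Q$ independently and
uniformly. Fix $\Lambda$, depending only on $n$, so large that all segments joining
these points are good with probability at least $1-\theta$. We can then fix
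$x_0,\ldots,x_n$ so that all $[x_i,x_j]$ are good and the set
$$
G_Q=\{y\in Q:\ [x_i,y]\hbox{ is good for all }i\}
$$
has measure at least $1-\theta$. Let $Y$ be the union of the segments $[x_i,x_j]$
and $[x_i,y]$, $y\in G_Q$. Define $\kappa_Q$ as the Killing field minimizing
$\sum_i|z(x_i)-\kappa(x_i)|^2$. It is linear in $z$, it equals $z$ when $z\in\cK$,
and $\|\kappa_Q\|_Q\leq C\max_i|z(x_i)|$.

Let $z$ be a solution, and put $m=\sup_Y|z|$. Integrating $e(z)$ along any of the
segments $[x,y]$ forming $Y$, we get
$$
|(z(y)-z(x))\cdot(y-x)|\leq C\,a(Q)\,m.
$$
A nondegenerate simplex is infinitesimally rigid, so the edges $[x_i,x_j]$ give
$|z(x_i)-\kappa_Q(x_i)|\leq Ca(Q)m$. For $y\in G_Q$, the segments $[x_i,y]$ then
give $|(z-\kappa_Q)(y)\cdot(y-x_i)|\leq Ca(Q)m$ for all $i$. The differences
$x_i-x_0$ form a basis with uniform bounds. Hence
\begin{equation}
|z-\kappa_Q|\leq C_1\,a(Q)\,m\quad\hbox{on }G_Q.
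\label{linear}
\end{equation}

Put $C_0=2C_1$. It remains to prove that $m\leq2\|\kappa_Q\|_Q$. For this it is
enough to find some $\kappa'\in\cK$ such that
\begin{equation}
|z-\kappa'|\leq\eta\,\|\kappa'\|_Q\quad\hbox{on }Y,
\label{apriori}
\end{equation}
where $\eta>0$ is a small constant depending only on $n$. Indeed, (\ref{apriori})
gives $m\leq(1+\eta)\|\kappa'\|_Q$ and
$\|\kappa_Q-\kappa'\|_Q\leq C\eta\|\kappa'\|_Q$.

\subsection{Comparison of scales}
\label{scales}

Call a cube \emph{controlled} if $N(Q)\leq\e_0$ and (\ref{oneest}) holds on it. Let
$Q'\subset Q$ be controlled cubes with $r(Q')\geq r(Q)/2$. The set
$G_Q\cap G_{Q'}$ fills at least half of $Q'$, and $a(Q')\leq2^na(Q)$. By
(\ref{remez}),
$$
\|\kappa_Q-\kappa_{Q'}\|_Q\leq C\,a(Q)\left(\|\kappa_Q\|_Q+\|\kappa_{Q'}\|_Q\right).
$$
For small $\e_0$ this gives
\begin{equation}
\|\kappa_Q-\kappa_{Q'}\|_Q\leq C_2\,a(Q)\,\|\kappa_Q\|_Q .
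\label{step}
\end{equation}

Now let $Q^0\supset Q^1\supset\cdots$ be controlled cubes containing a point $y$,
each of half the side of the preceding one. Suppose that $s=\sum a(Q^k)$ is finite.
By (\ref{step}), the norms $\|\kappa_{Q^k}\|_{Q^k}$ are at most
$e^{C_2s}\|\kappa_{Q^0}\|_{Q^0}$. By (\ref{oneest}), (\ref{remez}) and the
continuity of $z$, we have $\kappa_{Q^k}(y)\to z(y)$. Summing (\ref{step}), we obtain
\begin{equation}
|z(y)-\kappa_{Q^0}(y)|\leq\left(e^{C_2s}-1\right)\|\kappa_{Q^0}\|_{Q^0}.
\label{point}
\end{equation}

\subsection{Induction on scales}
\label{induction}

We show that every cube with $N(Q)\leq\e_0$ is controlled. By (\ref{korn}) with
$q>n$, the Sobolev embedding and (\ref{ineq}), there is $\kappa'\in\cK$ with
$$
\sup_Q|z-\kappa'|\leq C\,r(Q)\,\sup b\,\sup_Q|z|.
$$
This implies (\ref{apriori}) for all sufficiently small cubes. How small they must be
depends on $b$, but this affects only the starting point of the induction.

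Suppose now that $N(Q)\leq\e_0$ and that the claim holds for cubes of side at most
$r(Q)/2$. Rescale $Q$ to a unit cube. Fix $c\in(0,\frac14]$, depending only on $n$ and
$p$, with $\Lambda(2c)^\delta\leq1$. By (\ref{regular}), a cube $Q'\subset Q$ of side
$\rho\leq2c$ which meets $Y$ satisfies
$$
N(Q')\leq\e_0\,(\rho/2c)^\delta .
$$
It is thus controlled.

For $y\in Y$, let $Q_y\subset Q$ be the cube of side $c$ whose center is closest to
$y$. It contains $y$. We can apply (\ref{point}) with $Q^0=Q_y$ and
$s\leq\e_0/(1-2^{-\delta})$, which gives
\begin{equation}
|z(y)-\kappa_{Q_y}(y)|\leq C\e_0\|\kappa_{Q_y}\|_Q .
\label{aty}
\end{equation}
If $y,y'\in Y$ and $|y-y'|\leq c$, then $Q_y$ and $Q_{y'}$ lie in a common cube of
side $2c$ inside $Q$, which is controlled as well. By (\ref{step}) and (\ref{remez}),
\begin{equation}
\|\kappa_{Q_y}-\kappa_{Q_{y'}}\|_Q\leq C\e_0\|\kappa_{Q_y}\|_Q .
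\label{neighbors}
\end{equation}
Every point of $Y$ is joined to $x_0$, within $Y$, by at most $C/c$ such steps. Put
$\kappa'=\kappa_{Q_{x_0}}$. Then (\ref{aty}) and (\ref{neighbors}) give
$|z-\kappa'|\leq C\e_0\|\kappa'\|_Q$ on $Y$. The constant depends only on $n$ and
$p$, so that (\ref{apriori}) holds once $\e_0$ is small enough. Proposition
\ref{one} is proved.
\cqfd

\medskip
\noindent
{\bf Remark.}
The induction hypothesis serves only to bound $m$. The constant in (\ref{oneest})
comes from (\ref{linear}) at every scale, and so does not grow.

\subsection{The estimate on the gradient}

Put $\e=\|b\|_{L^p(Q_0)}$ and
$$
I(x)=\int_{Q_0}\frac{b(y)\,dy}{|x-y|^{n-1}},
\qquad
\omega(\e)=
\begin{cases}
\e^{np/(n-p)},&p<n,\\
\exp\left(-c_0\,\e^{-n/(n-1)}\right),&p=n,\\
0,&p>n.
\end{cases}
$$
By Young's inequality, $\|I\|_{L^p(Q_0)}\leq C\e$. For $0<\tau\leq1$, consider the
closed set
$$
D=\{x\in Q_0:\ I(x)\leq\tau,\ \hbox{and }N(Q)\leq\e_0\hbox{ for every cube }Q\ni x\}.
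$$

\begin{pro}
\label{two}
If $\e$ is small enough, then $|Q_0\setminus D|\leq C_\tau\,\omega(\e)\leq\frac12$.
Here the bound on $\e$ and the constants $C_\tau,c_0>0$ depend only on $n,p,\tau$.
Moreover, every solution satisfies, with $\kappa=\kappa_{Q_0}$,
\begin{equation}
|z-\kappa|\leq C\,I\,\|\kappa\|_{Q_0}\ \hbox{ on }D,
\qquad
\|\nabla z-\nabla\kappa\|_{L^p(D)}\leq C\e\,\|\kappa\|_{Q_0}.
\label{twoest}
\end{equation}
\end{pro}

\noindent
\textit{Proof.}
If $p\geq n$, then $N(Q)\leq\e$ for all cubes. If $p<n$, a cube with $N(Q)>\e_0$ has
$r(Q)^{n-p}<\e_0^{-p}\int_Qb^p$. By the Vitali lemma and the inequality
$\sum r_i^n\leq(\sum r_i^{n-p})^{n/(n-p)}$, the union of these cubes has measure at
most $C\omega(\e)$. The bound on the measure of $\{I>\tau\}$ follows from the
Hardy--Littlewood--Sobolev inequality for $p<n$ \cite{ste}, from Trudinger's
inequality for $p=n$ \cite[Lemma 7.13]{gt}, and from H\"older's inequality for $p>n$.

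Every cube meeting $D$ is controlled. For nested cubes containing $x$, with sides
decreasing by a factor 2, one has $\sum a(Q^k)\leq CI(x)$. Thus (\ref{point}) gives
the first estimate in (\ref{twoest}). In the same way, (\ref{step}) gives
\begin{equation}
\|\kappa_Q\|_Q\leq C\|\kappa\|_{Q_0}\quad\hbox{for every cube $Q$ meeting $D$.}
\label{bounded}
\end{equation}

Take a Whitney partition of unity $(\varphi_i)$ on $\bbR^n\setminus D$, see
\cite{ste}. The diameter $r_i$ of the support of $\varphi_i$ is comparable to its
distance to $D$, and $|\nabla\varphi_i|\leq C/r_i$. For each support meeting $Q_0$,
choose a cube $Q_i$ of side comparable to $r_i$ which contains both
$Q_0\cap\mathrm{supp}\,\varphi_i$ and a point of $D$. Define
$$
\tilde z=z+\sum_i\varphi_i\,(\kappa_{Q_i}-z).
$$
By (\ref{oneest}), (\ref{bounded}) and (\ref{remez}), we have
$|\kappa_{Q_i}-z|\leq Lr_i$ and $|\nabla\kappa_{Q_i}|\leq L$ on $Q_i$, for some $L$
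depending on $z$ and $b$ but not on $i$. Hence $\tilde z$ is Lipschitz. It equals $z$
on $D$, so $\nabla\tilde z=\nabla z$ almost everywhere on $D$. In particular,
$|e(\tilde z)|\leq Cb\,\|\kappa\|_{Q_0}$ almost everywhere on $D$.

Let $x\in Q_0\setminus D$ lie in the supports of $\varphi_i$ and $\varphi_j$. Then
$Q_i$ and $Q_j$ lie in a cube $\hat Q$ of side comparable to $r_i$, and all
intermediate cubes meet $D$. By (\ref{step}) and (\ref{bounded}),
$$
\|\kappa_{Q_i}-\kappa_{Q_j}\|_{\hat Q}\leq C\,a(\hat Q)\,\|\kappa\|_{Q_0}
\leq C\,r_i\,\mathcal{M}b(x)\,\|\kappa\|_{Q_0},
$$
where $\mathcal{M}$ is the Hardy--Littlewood maximal operator. At $x$, the tensor
$e(\tilde z)$ is the symmetric part of
$\sum_i\nabla\varphi_i\otimes(\kappa_{Q_i}-\kappa_{Q_j})$. So
$|e(\tilde z)|\leq C\,\mathcal{M}b\,\|\kappa\|_{Q_0}$ almost everywhere on $Q_0$.

By the maximal theorem and (\ref{korn}), there is $\kappa''\in\cK$ with
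$\|\tilde z-\kappa''\|_{W^{1,p}(Q_0)}\leq C\e\|\kappa\|_{Q_0}$. The first estimate in
(\ref{twoest}) then gives $\|\kappa-\kappa''\|_{L^p(D)}\leq C\e\|\kappa\|_{Q_0}$.
Since $|D|\geq\frac12$, Chebyshev's inequality and (\ref{remez}) allow us to replace
$\kappa''$ by $\kappa$.
\cqfd

\section{The rigidity estimate}

\subsection{The main theorem}

In this section, $\e$ and $I$ are formed with $b=|\ell(f)|$. For a function which is
smooth near $D$, the norm in $W^{2,p}(D)$ means the $L^p(D)$-norm of its 2-jet.

\begin{thm}
\label{main}
Let $n\geq2$ and $1<p<\infty$. There are $\e_1,C,c_0>0$, depending only on $n$ and
$p$, with the following property. Let $f:Q_0\to\bbRP^n$ be a smooth local
diffeomorphism with $\e=\|\ell(f)\|_{L^p(Q_0)}\leq\e_1$. Then there are
$A\in\PGL(n+1,\bbR)$ and a closed set $D\subset Q_0$ such that $g=A\circ f$ maps $D$
to $\bbR^n$, and
\begin{equation}
\|g-\id\|_{W^{2,p}(D)}\leq C\,\|\ell(f)\|_{L^p(Q_0)},
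\qquad
|Q_0\setminus D|\leq C\,\omega(\e).
\label{mainest}
\end{equation}
Moreover, for every $x\in D$,
\begin{equation}
|g(x)-x|+|Dg(x)-\Id|\leq\min\left\{\tfrac12,\ C\,(I(x)+\e)\right\}.
\label{mainpoint}
\end{equation}
\end{thm}

\noindent
\textit{Proof.}
Let $Z$ be the Pl\"ucker field of $f$. By Lemma \ref{plucker}(i), $\lambda(Z)$ is a
solution for every $\lambda\in(\Lambda^2\bbR^{n+1})^*$. Take $D$ as in Proposition
\ref{two}, with $\tau$ to be chosen below.

Consider the linear map sending $\lambda$ to the Killing field $\kappa_{Q_0}$ of
$\lambda(Z)$. It is injective. Indeed, if this field is zero, then by (\ref{twoest})
the 1-jet of $\lambda(Z)$ vanishes at some point, and $\lambda=0$ by Lemma
\ref{plucker}(ii). The two spaces have the same dimension, so the map is an
isomorphism. Hence there is $T\in\GL(\Lambda^2\bbR^{n+1})$ such that, for every
$\lambda$, the Killing field attached to $\lambda(TZ)$ is $\lambda(Z^0)$. Applying
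(\ref{twoest}) to a fixed basis of forms $\lambda$, we get
\begin{equation}
|TZ-Z^0|\leq CI\ \hbox{ on }D,
\qquad
\|\nabla(TZ-Z^0)\|_{L^p(D)}\leq C\e.
\label{TZ}
\end{equation}

We now replace $T$ by a projective transformation. By (\ref{TZ}), there is a point
$x_*\in D$ at which the 1-jets of $TZ$ and $Z^0$ differ by at most $C\e$. Let $A$ be
the matrix sending the frame $(F,\partial_1F,\ldots,\partial_nF)$ at $x_*$ to the
corresponding frame of the identity map. Then $|\det A|=1$. The Pl\"ucker field of
$g=A\circ f$ is $Z'=(\Lambda^2A)Z$, and the bases of Lemma \ref{plucker}(ii) for $Z'$
and $Z^0$ coincide at $x_*$. Therefore $T(\Lambda^2A)^{-1}$ differs from the identity
by at most $C\e$. For small $\e_1$, (\ref{TZ}) gives
\begin{equation}
|Z'-Z^0|\leq C(I+\e)\ \hbox{ on }D,
\qquad
\|\nabla(Z'-Z^0)\|_{L^p(D)}\leq C\e.
\label{Zprime}
\end{equation}

The formulas (\ref{recover}) define a smooth function $\Phi$ on a neighborhood of the
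compact set $Z^0(Q_0)$, with $\Phi(Z^0(x))=(x,\Id)$. Choose $\tau$, and then $\e_1$,
small enough. Then $(g,Dg)=\Phi(Z')$ near $D$, and (\ref{mainpoint}) follows from
(\ref{Zprime}). Differentiating this identity, we get
$$
|D^2g|\leq C\left(|\nabla(Z'-Z^0)|+|Z'-Z^0|\right)\quad\hbox{on }D.
$$
Together with (\ref{Zprime}), this gives (\ref{mainest}).
\cqfd

\medskip

For $p<n$ one obtains an inequality with no smallness assumption.

\begin{cor}
Let $1<p<n$ and $p^*=np/(n-p)$. Every smooth local diffeomorphism
$f:Q_0\to\bbRP^n$ satisfies
$$
\inf_{A\in\PGL(n+1,\bbR)}
\Big\|\min\big\{1,\ |A\circ f-\id|+|D(A\circ f)-\Id|\big\}\Big\|_{L^{p^*}(Q_0)}
\leq C\,\|\ell(f)\|_{L^p(Q_0)},
$$
where the minimum is taken to be $1$ at the points sent to infinity.
\end{cor}

\noindent
\textit{Proof.}
The left-hand side is at most $1$, so we may assume that $\e\leq\e_1$. On $D$, use
(\ref{mainpoint}) and $\|I\|_{L^{p^*}}\leq C\e$. The complement of $D$ has measure at
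most $C\e^{p^*}$.
\cqfd

\subsection{Remarks on sharpness}

(a) \emph{The exceptional set.}
Let $p<n$. Take a compactly supported diffeomorphism of $\bbR^n$ whose derivative is
$\frac14\Id$ on some ball. Conjugate it by a homothety to a map $f_r$ supported in a cube
of side $r$. Then $\e$ is a constant multiple of $r^{n/p-1}$. Since $f_r$ is the
identity outside this cube, (\ref{mainest}) forces $A\to\id$ as $r\to0$. So
(\ref{mainpoint}) fails on a ball of measure comparable to $r^n$, that is, to
$\e^{p^*}$. The exponent $p^*$ is thus optimal in both statements.

\smallskip
(b) \emph{The endpoints.}
For $p=1$ and $p=\infty$, the first estimate in (\ref{mainest}) is false, even with
any exceptional set whose measure tends to zero with $\e$. Indeed, take $f=\id+tv$,
with $v$ supported in a fixed smaller cube. Then $\ell(f)=t\,(D^2v)^\circ+O(t^2)$,
where the circle denotes the trace-free part. Outside the support of $v$, the estimate
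forces $A=\id+O(\e)$. Letting $t\to0$, we would obtain
$$
\|D^2v\|_{L^p}\leq C\,\|(D^2v)^\circ\|_{L^p}.
$$
For $p=1$ this contradicts Ornstein's theorem \cite{orn,kk}: such an inequality between
homogeneous constant coefficient operators of the same order holds only if the first
factors linearly through the second. For $p=\infty$, place the origin at the center of
the cube and cut off the fields $x^1x\,\log(|x|^2+s)$. As $s\to0$, the right-hand side
stays bounded and the left-hand side does not.

\smallskip
(c) \emph{Exponents below one.}
For $0<p<1$ there is no rigidity at all. Take $f=(h(x^1),x^2,\ldots,x^n)$, where $h'$
passes from $1$ to $2$ on an interval of length $r$ centered at $\frac12$. Then
$\int|\ell(f)|^p=O(r^{1-p})$, while $f$ tends to a piecewise affine map which is not
projective.

\section{Relation to the holonomy of projective structures}

Let $M$ be a closed connected manifold of dimension $n\geq2$ with a flat projective
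connection $\Pi$. It has a developing map $\mathrm{dev}:\widetilde M\to\bbRP^n$ and a
holonomy representation $h:\pi_1(M)\to\PGL(n+1,\bbR)$, defined up to conjugation, see
\cite{gol}. If $\Pi'$ is another smooth flat projective connection, then $\Pi'-\Pi$ is
a tensor field, locally equal to $\ell(\mathrm{dev}'\circ\mathrm{dev}^{-1})$. Fix
Riemannian metrics on $M$ and on $\PGL(n+1,\bbR)$, and a finite generating set $\Sigma$
of $\pi_1(M)$. Constants may now depend on these data.

\begin{thm}
\label{hol}
Let $1<p<\infty$.

(i) If $\|\Pi'-\Pi\|_{L^p}$ is small enough, then the holonomy $h'$ of $\Pi'$ can be
conjugated so that
$$
\mathrm{dist}\big(h'(\gamma),h(\gamma)\big)\leq C\,\|\Pi'-\Pi\|_{L^p}
\quad\hbox{for all }\gamma\in\Sigma.
$$

(ii) For each $R$, the holonomies of all flat projective connections with
$\|\Pi'-\Pi\|_{L^p}\leq R$ can be conjugated into a compact set of representations.
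\end{thm}

\noindent
\textit{Proof.}
Fix a finite projective atlas of $(M,\Pi)$. There are $c,\rho_0>0$ such that, for each
$x$ and each $\rho\leq\rho_0$, some coordinate cube $U_x$ satisfies
$B(x,c\rho)\subset U_x\subset B(x,\rho)$. Lift these cubes equivariantly to
$\widetilde M$, and put
$$
t(x)=\Big(\rho^{p-n}\int_{B(x,\rho)}|\Pi'-\Pi|^p\Big)^{1/p}.
$$
We work in a fixed compact part of $\widetilde M$.

Suppose that $t(x)\leq\e_2$, where $\e_2$ is small and independent of $\rho$. Apply
Theorem \ref{main} to the rescaled cube $U_x$, and then Chebyshev's inequality. We obtain
a projective transformation $A_x$ and a subset of $U_x$ filling as large a fixed
proportion as we wish. On this subset, the 2-jet of
$A_x\circ\mathrm{dev}'\circ\mathrm{dev}^{-1}$ is within $C_\rho t(x)$ of that of the
identity, and the inverse of its derivative is bounded by $C_\rho$. We may take
$$
A_{\gamma x}=h(\gamma)\,A_x\,h'(\gamma)^{-1}.
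$$

If $x,x'$ are two such points at distance at most $c\rho/2$, their subsets intersect. A
projective transformation is a smooth function of its 2-jet at one point. Hence
$A_{x'}A_x^{-1}$ lies in a compact set depending only on $\rho$, and within
$C_\rho(t(x)+t(x'))$ of the identity. The product of these elements along a path from $x$
to $\gamma x$ on which $t\leq\e_2$ is
\begin{equation}
A_{\gamma x}A_x^{-1}=h(\gamma)\left(A_x\,h'(\gamma)\,A_x^{-1}\right)^{-1}.
\label{product}
\end{equation}
Taking $\rho=\rho_0$ and fixed paths proves (i).

For (ii), the set $\{t>\e_2\}\subset M$ is covered by at most $(R/\e_2)^p\rho^{p-n}$
balls of radius $2\rho$. Represent $\Sigma$ by polygonal loops with a common base point,
each edge being straight in a chart. Choose their vertices, including the base point,
independently in small fixed open sets. The loops then meet this set with probability at
most $CR^p\rho^{p-n}\rho^{n-1}$. Since $p>1$, this is less than $1$ for some $\rho$
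depending only on $R$. For loops which avoid the set, (\ref{product}) is a product of at
most $C/\rho$ elements of a fixed compact set.
\cqfd

\medskip
\noindent
{\bf Remark.}
Both statements fail for $0<p<1$. On the torus, consider the flat affine connection whose
only nonzero Christoffel symbol is $\Gamma^1_{11}=\beta(x^1)$. The linear part of its
holonomy has the eigenvalue $\exp\int\beta$. By concentrating $\beta$, one makes this
eigenvalue arbitrarily large while $\int|\beta|^p$ is arbitrarily small.

\end{document}
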